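\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MM}{\widetilde{\mathfrak M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[A Short Proof of Non-Monotone Selection]{A Short Proof of the Selection Theorem
for Non-Monotone Vanishing Discount Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni, Yan and Zavidovique identified the limit, as $\lambda\to0^+$, of the maximal solution of
\[
\lambda a(x)u(x)+H\big(x,Du(x)\big)=c_0
\]
when $a$ is positive on an isolated part of the Aubry set and has negative average for the
Mather measures carried by the rest. We give a short proof of their theorem. Its core is a
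comparison principle, obtained by testing the largest subsolution against one explicit convex
combination. Solution semigroups, large-time behavior, calibrated curves and extremal measures
are not used. The proof also weakens the hypotheses: the subsolutions whose existence is assumed
need be neither strict nor uniformly bounded from below.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the solution of
\begin{equation}\label{E0}\tag{HJ$_0$}
H\big(x,Du(x)\big)=c_0\quad\text{in}\quad M
\end{equation}
that is singled out, as $\lambda\to0^+$, by the maximal solution of
\begin{equation}\label{E}\tag{E$_\lambda$}
\lambda a(x)u(x)+H\big(x,Du(x)\big)=c_0\quad\text{in}\quad M.
\end{equation}
The manifold $M$ is closed, the Hamiltonian $H$ is continuous, convex and superlinear, $c_0$ is
its critical value, and the continuous coefficient $a$ changes sign. Solutions and subsolutions
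are always continuous viscosity ones. Those of \eqref{E0} are called \emph{critical}.

Ni, Yan and Zavidovique \cite[Theorem 1.1]{NYZ} showed that the limit exists and is determined by
the Mather measures carried by the part of the Aubry set on which $a$ is required to be positive.
We reprove their theorem in full by a much shorter argument.

\subsection*{History of the problem}

The discounted approximation, which is the case $a\equiv1$, goes back to \cite{LPV}. After the
partial results of \cite{G,IM}, its convergence was proved in \cite{DFIZ}. An earlier, unpublished
argument of Fathi and Iturriaga \cite{FI} covered Mather quotients of zero length. Coefficients
$a\geqslant0$ were treated in \cite{Z,CFZZ}, and coefficients of variable sign with positive
average for every Mather measure in \cite{DNYZ}.

Negative averages were allowed in \cite{NYZ0}, for Tonelli Hamiltonians with finitely many static
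classes and with an additional term $-A\lambda$ in the equation, and then in \cite{NYZ}. More
recently, Ni and Zavidovique \cite{NZ} found a short proof in the monotone case, based on
truncated calibrated curves. They point out that it does not apply directly to the problem of
\cite{NYZ}.

\subsection*{Motivation of this paper}

The difficulty is to bound the maximal solution $u_\lambda$ from below, since \eqref{E} has no
comparison principle. In \cite{NYZ}, a large-time convergence theorem for an implicit
Lax--Oleinik semigroup gives the sign of the average of $a$ along calibrated curves. The resulting
measures are decomposed into extremal ones, on whose supports critical subsolutions are shown to
differ by constants. Finally, following \cite{FI}, the curves are stopped at level sets and passed
to the limit.

All of these steps can be avoided. The function $u_\lambda$ is the largest \emph{subsolution} of
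\eqref{E}, so a lower bound only requires a competitor, and the competitor has to satisfy the
inequality only where it exceeds $u_\lambda$. Proposition \ref{comp} builds such a competitor by
convexity. We then apply it to $\min\{w-r,u_*+s\}$, where $u_*$ is a limit point of $u_\lambda$,
$w$ is a critical subsolution to be compared with $u_*$, and $r,s>0$ are small. These two steps
are the contribution of this paper.

The other ingredients are borrowed, and we reprove them where needed. Using the smallness of the
Mather quotient through the values on the Aubry set of a difference of subsolutions is the idea of
\cite{FI,NYZ}; see also \cite{FFR}. The cutoff in Lemma \ref{split}(i) and the derivation of
\eqref{constraint} are as in \cite{NYZ}. Step 1 of Proposition \ref{comp} is a localized form of
the classical fact that Mather measures give the derivative of the critical value with respect to
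the potential \cite{Mane,BC}. Existence comes from Perron's method \cite{Ishii}, and Lemma
\ref{formula} shortens an argument of \cite{DFIZ,NYZ}.

\subsection*{Statement of the main result}

Let $M$ be a closed connected Riemannian manifold, and let $H\in C(T^*M)$ satisfy:
\begin{itemize}
\item[(H1)] $H(x,\cdot)$ is convex for every $x\in M$;
\item[(H2)] $H(x,p)/\|p\|_x\to+\infty$ as $\|p\|_x\to+\infty$, uniformly in $x$.
\end{itemize}
We write $h^\infty$ for the Peierls barrier, $\A$ for the projected Aubry set and $\MM$ for the
set of Mather measures; see Section \ref{pre}. The projection to $M$ of a measure $\tilde\mu$ on
$TM$ is denoted by $\mu$. The \emph{Mather quotient} is the metric space obtained from the
pseudo-distance $d_H(x,y):=h^\infty(x,y)+h^\infty(y,x)$ on $\A$. As in \cite{NYZ}, we assume:
\begin{itemize}
\item[($\diamond$)] the one-dimensional Hausdorff measure of the Mather quotient vanishes.
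\end{itemize}

\begin{thm}\label{main}
Assume \emph{(H1)}, \emph{(H2)} and \emph{($\diamond$)}. Let $\A=\A_1\cup\A_2$, where $\A_1$ and
$\A_2$ are nonempty and at positive distance from each other, and put
$\MM_i:=\{\tilde\mu\in\MM\mid\supp(\mu)\subset\A_i\}$. Let $a\in C(M)$ and $\lambda_0>0$ satisfy
\begin{itemize}
\item[(A)] $a>0$ on $\A_1$, and $\int_M a\,d\nu<0$ for every $\tilde\nu\in\MM_2$;
\item[(S$'$)] equation \eqref{E} has a subsolution for every $\lambda\in(0,\lambda_0)$.
\end{itemize}
Then \eqref{E} has a maximal solution $u_\lambda$ for every $\lambda\in(0,\lambda_0)$. As
$\lambda\to0^+$, it converges uniformly to the critical solution $u_0:=\sup_{w\in\mathcal S}w$,
where
\[
\mathcal S:=\Big\{w\text{ critical subsolution}\ \Big|\ \int_M aw\,d\mu\leqslant0
\text{ for all }\tilde\mu\in\MM_1\Big\}.
\]
Furthermore, for every $x\in M$,
\begin{equation}\label{rep}
u_0(x)=\inf_{\tilde\mu\in\MM_1}\frac{\int_M h^\infty(y,x)a(y)\,d\mu(y)}{\int_M a(y)\,d\mu(y)}.
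\end{equation}
\end{thm}

Projected Mather measures are carried by $\A$, so (A) is exactly the sign condition of \cite{NYZ}.
Hypothesis (S) of that paper asks for \emph{strict} subsolutions with a lower bound independent of
$\lambda$, and therefore implies (S$'$). Thus Theorem \ref{main} contains
\cite[Theorem 1.1]{NYZ}. Condition (S$'$) is plainly necessary for the conclusion, and Section
\ref{ex1} shows that it is strictly weaker than (S).

\section{Preliminaries}\label{pre}

Replacing $H$ by $H-c_0$, we assume from now on that $c_0=0$. The proof relies on the three
standard propositions below, all valid under (H1) and (H2).

\subsection*{Viscosity solutions}

For the first one, see \cite{Barles,Fathi,DFIZ}.

\begin{prop}\label{visc}
Let $\lambda\geqslant0$ and $V\in C(M)$, and consider the equation $\lambda au+H(x,Du)+V=0$.
\begin{itemize}
\item[(i)] A function $u\in C(M)$ is a subsolution if and only if it is Lipschitz and
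$\lambda au+H(x,Du)+V\leqslant0$ almost everywhere.
\item[(ii)] A finite and continuous supremum of subsolutions is a subsolution.
\item[(iii)] A finite-valued infimum of critical subsolutions is a critical subsolution.
\item[(iv)] A uniform limit of solutions of \eqref{E}, with $\lambda\to0$, is a critical solution.
\end{itemize}
\end{prop}

\subsection*{Aubry--Mather theory}

The Lagrangian $L(x,v):=\sup_p\big(\langle p,v\rangle_x-H(x,p)\big)$ is continuous and uniformly
superlinear. Let $h_t(x,y)$ be the infimum of the action $\int_0^tL(\gamma,\dot\gamma)\,ds$ over
absolutely continuous curves going from $x$ to $y$ in time $t$. Then
\[
h^\infty(x,y):=\liminf_{t\to+\infty}h_t(x,y),\qquad \A:=\{x\in M\mid h^\infty(x,x)=0\}.
\]

\begin{prop}[see \cite{DFIZ}]\label{barrier}
The function $h^\infty$ is finite and Lipschitz, so $\A$ is compact. Each $h^\infty(y,\cdot)$ is a
critical solution. Every critical subsolution $w$ satisfies
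\begin{equation}\label{dom}
w(x)-w(y)\leqslant h^\infty(y,x)\qquad\text{for all }x,y\in M.
\end{equation}
In particular, $h^\infty(x,x)\geqslant0$.
\end{prop}

A probability measure $\tilde\mu$ on $TM$ is \emph{closed} if $\|v\|_x$ is integrable and
$\int\langle D\phi,v\rangle_x\,d\tilde\mu=0$ for all $\phi\in C^1(M)$. For $V\in C(M)$, let $c(V)$
be the critical value of $H+V$, that is, the least $c$ for which $H(x,Du)+V=c$ has a subsolution.

\begin{prop}[{\cite[Theorem 5.7]{DFIZ}, \cite[Proposition 3.13]{Z}}]\label{mather}
For every $V\in C(M)$,
\begin{equation}\label{dual}
c(V)=\max_{\tilde\mu\ \mathrm{closed}}\int_{TM}\big(V(x)-L(x,v)\big)\,d\tilde\mu.
\end{equation}
In particular, $\int L\,d\tilde\mu\geqslant0$ for every closed $\tilde\mu$. The closed measures
with $\int L\,d\tilde\mu=0$ are the Mather measures, and they satisfy $\supp(\mu)\subset\A$.
\end{prop}

We also use the usual compactness property:
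\begin{itemize}
\item[(C)] if $\tilde\mu_n$ are closed and $\int L\,d\tilde\mu_n\to0$, then a subsequence converges
weakly to a Mather measure.
\end{itemize}
Indeed, by superlinearity the sequence is tight and $\|v\|_x$ is uniformly integrable, so a
subsequence has a closed limit. This limit has action at most $0$, because $L$ is continuous and
bounded from below.

\section{Proof of Theorem \ref{main}}\label{proof}

The first two lemmas provide $u_\lambda$ and show that its limit points belong to $\mathcal S$.
Proposition \ref{comp} then gives the lower bound. Integrals without a specified domain are taken
over $M$ or $TM$, according to the measure.

\begin{lem}\label{split}
\emph{(i)} Every $\tilde\mu\in\MM$ is a convex combination of measures in $\MM_1\cup\MM_2$ whose
supports are contained in that of $\tilde\mu$.
\emph{(ii)} Both $\MM_1$ and $\MM_2$ are nonempty.
\end{lem}

\begin{proof}
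(i) Let $\tilde\mu_i$ be the restriction of $\tilde\mu$ to the part of $TM$ above $\A_i$. Take
$\rho\in C^1(M)$ equal to $1$ near $\A_i$ and to $0$ near $\A\setminus\A_i$. For $\phi\in C^1(M)$,
\[
\int\langle D\phi,v\rangle_x\,d\tilde\mu_i=\int\langle D(\rho\phi),v\rangle_x\,d\tilde\mu=0.
\]
So $\tilde\mu_i$ is a nonnegative multiple of a closed measure. The actions of $\tilde\mu_1$ and
$\tilde\mu_2$ are nonnegative and add up to $0$, hence both vanish.

(ii) Let $y\in\A_i$. There are loops $\gamma_n:[0,t_n]\to M$ based at $y$, with $t_n\to+\infty$,
whose actions tend to $0$. Suppose that, along a subsequence, points $z_n$ of these loops converge
to $z$. Going from $z$ to $z_n$ at unit speed, once around $\gamma_n$, and back to $z$ shows that
$h^\infty(z,z)\leqslant0$, so $z\in\A$. Thus the loops eventually lie in any given neighborhood of
$\A$. Being connected and containing $y$, they eventually lie in any given neighborhood of $\A_i$.
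The images of the normalized Lebesgue measure on $[0,t_n]$ under $(\gamma_n,\dot\gamma_n)$ are
closed, and (C) yields an element of $\MM_i$.
\end{proof}

\begin{lem}\label{exist}
For $\lambda\in(0,\lambda_0)$, equation \eqref{E} has a largest subsolution $u_\lambda$, and it is
a solution. The family $(u_\lambda)$ is uniformly bounded and equi-Lipschitz.
\end{lem}

\begin{proof}
Let $u$ be any subsolution of \eqref{E}. Then $c(\lambda au)\leqslant0$, so \eqref{dual} gives
\begin{equation}\label{constraint}
\int au\,d\mu\leqslant0\qquad\text{for all }\tilde\mu\in\MM.
\end{equation}
Fix $\tilde\mu_i\in\MM_i$ and put $\alpha_i:=\int a\,d\mu_i$, so that $\alpha_1>0>\alpha_2$. For
$x\in M$ and $i=1,2$,
\[
\alpha_iu(x)\leqslant\int a(y)\big(u(x)-u(y)\big)\,d\mu_i(y)
\leqslant\|a\|_\infty\diam(M)\Lip(u).
\]
Hence $\|u\|_\infty\leqslant K\Lip(u)$, with $K$ independent of $u$ and $\lambda$. Put
$R:=1+\lambda_0\|a\|_\infty K$. By (H2) there is $C$ with $H(x,p)\geqslant R\|p\|_x-C$. Therefore
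\[
R\Lip(u)\leqslant C+\lambda_0\|a\|_\infty\|u\|_\infty\leqslant C+(R-1)\Lip(u),
\]
which gives $\Lip(u)\leqslant C$ and $\|u\|_\infty\leqslant KC$. By (S$'$) and Proposition
\ref{visc}(ii), the supremum $u_\lambda$ of all subsolutions is a subsolution with the same bounds.

Maximality has the following consequence for every Lipschitz function $\psi$:
\begin{equation}\label{max}
\lambda a\psi+H(x,D\psi)\leqslant0\ \text{ a.e.\ on }\{\psi>u_\lambda\}
\quad\Longrightarrow\quad\psi\leqslant u_\lambda\ \text{ on }M.
\end{equation}
Indeed, the differential of $\max\{u_\lambda,\psi\}$ equals $D\psi$ a.e.\ on $\{\psi>u_\lambda\}$
and $Du_\lambda$ a.e.\ elsewhere, so this maximum is a subsolution by Proposition \ref{visc}(i).

If $u_\lambda$ were not a supersolution, there would be $x_0\in M$ and $\phi\in C^1(M)$ such that
$u_\lambda-\phi$ has the strict global minimum $0$ at $x_0$ and $\lambda a\phi+H(x,D\phi)<0$ at
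$x_0$. For small $\varepsilon>0$, \eqref{max} would apply to $\psi=\phi+\varepsilon$, which is
absurd at $x_0$. So $u_\lambda$ is a solution, and it is the maximal one.
\end{proof}

Fix a sequence $\lambda_n\to0^+$ along which $u_\lambda$ converges uniformly, and call the limit
$u_*$. It is a critical solution and it satisfies \eqref{constraint}. In particular,
$u_*\in\mathcal S$. The next statement is the key to the proof.

\begin{prop}\label{comp}
Let $\chi$ be a critical subsolution such that $\int a\chi\,d\mu<0$ for every $\tilde\mu\in\MM$
with $\supp(\mu)\subset\{\chi\geqslant u_*\}$. Then $\chi\leqslant u_*$ on $M$.
\end{prop}

\begin{proof}
Put $P:=\max\{u_*-\chi,0\}$, which vanishes exactly on $\{\chi\geqslant u_*\}$.

\medskip
{\bf Step 1.} \emph{There is $t>0$ with $c(ta\chi-P)<0$.} Otherwise \eqref{dual} provides, for
each $t>0$, a closed measure $\tilde\mu_t$ with
\[
\int L\,d\tilde\mu_t+\int P\,d\mu_t\leqslant t\int a\chi\,d\mu_t.
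\]
Both terms on the left are nonnegative. So $\int a\chi\,d\mu_t\geqslant0$, and both terms tend to
$0$ as $t\to0^+$. By (C) we obtain $\tilde\mu\in\MM$ with $\int P\,d\mu=0$ and
$\int a\chi\,d\mu\geqslant0$, against the assumption.

\medskip
{\bf Step 2.} Fix such a $t$. There are $\varepsilon>0$ and a Lipschitz function $\phi$ with
\[
H(x,D\phi)\leqslant P-ta\chi-\varepsilon\quad\text{a.e.}
\]
For $0<\lambda<t$, set
\[
\chi_\lambda:=\Big(1-\frac\lambda t\Big)\chi+\frac\lambda t\,\phi.
\]
Then $\chi_\lambda\to\chi$ uniformly as $\lambda\to0^+$. Since $H$ is convex and
$H(x,D\chi)\leqslant0$ a.e.,
\[
\lambda a\chi_\lambda+H(x,D\chi_\lambda)
\leqslant\frac\lambda t\Big[ta(\chi_\lambda-\chi)+P-\varepsilon\Big]\quad\text{a.e.}
\]
On the set $\{\chi_\lambda>u_\lambda\}$ we have
$P\leqslant\|u_*-u_\lambda\|_\infty+\|\chi_\lambda-\chi\|_\infty$. So the bracket is negative on
this set when $\lambda=\lambda_n$ and $n$ is large. By \eqref{max},
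$\chi_{\lambda_n}\leqslant u_{\lambda_n}$, and we let $n\to+\infty$.
\end{proof}

\begin{lem}\label{lower}
Every $w\in\mathcal S$ satisfies $w\leqslant u_*$.
\end{lem}

\begin{proof}
Put $f:=w-u_*$. Applying \eqref{dom} to $w$ and to $u_*$ gives $|f(x)-f(y)|\leqslant d_H(x,y)$.
So $f$ induces a Lipschitz function on the Mather quotient, and by ($\diamond$) the compact set
$f(\A)\subset\R$ has measure zero. Take any $r>0$ outside $f(\A)$, and then $s>0$ with
$[r,r+s]\cap f(\A)=\emptyset$. The function
\[
\chi:=\min\{w-r,\;u_*+s\}=u_*+\min\{f-r,\;s\}
\]
is a critical subsolution. At a point of $\A$ where $\chi\geqslant u_*$ we have $f\geqslant r$,
hence $f>r+s$, hence $\chi=u_*+s$.

Let $\tilde\mu\in\MM$ satisfy $\supp(\mu)\subset\{\chi\geqslant u_*\}$. We claim that
$\int a\chi\,d\mu<0$. By Lemma \ref{split}(i), we may assume that $\tilde\mu$ belongs to $\MM_1$
or to $\MM_2$. If $\tilde\mu\in\MM_1$, then $a>0$ on $\supp(\mu)$ and $w\in\mathcal S$ give
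\[
\int a\chi\,d\mu\leqslant\int aw\,d\mu-r\int a\,d\mu<0.
\]
If $\tilde\mu\in\MM_2$, then \eqref{constraint} for $u_*$ and (A) give
\[
\int a\chi\,d\mu=\int au_*\,d\mu+s\int a\,d\mu<0.
\]
Proposition \ref{comp} now yields $\chi\leqslant u_*$, that is, $f\leqslant r$ on $M$. Since $r$
can be taken arbitrarily small, $f\leqslant0$.
\end{proof}

As $u_*\in\mathcal S$, Lemma \ref{lower} shows that $u_*=u_0$. By Lemma \ref{exist} and the
Arzel\`a--Ascoli theorem, the whole family $u_\lambda$ converges uniformly to $u_0$. The last
lemma completes the proof of Theorem \ref{main}.

\begin{lem}\label{formula}
Formula \eqref{rep} holds.
\end{lem}

\begin{proof}
Fix $z\in M$, and let $m\in\R$ be the right-hand side of \eqref{rep} at $x=z$. For
$w\in\mathcal S$ and $\tilde\mu\in\MM_1$, integrate $w(z)\leqslant w(y)+h^\infty(y,z)$ against the
positive measure $a(y)\,d\mu(y)$. This gives $w(z)\leqslant m$, so $u_0(z)\leqslant m$. Conversely,
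\[
w_z(x):=m+\inf_{y\in\A_1}\big(h^\infty(y,x)-h^\infty(y,z)\big)
\]
is a critical subsolution by Proposition \ref{visc}(iii), and $w_z(z)=m$. For $x\in\A_1$, the
choice $y=x$ gives $w_z(x)\leqslant m-h^\infty(x,z)$. By the definition of $m$, it follows that
$\int aw_z\,d\mu\leqslant0$ for all $\tilde\mu\in\MM_1$. So $w_z\in\mathcal S$ and
$u_0(z)\geqslant m$.
\end{proof}

\section{Examples}

We record two situations in which the argument gives more than \cite{NYZ}. Neither is needed for
Theorem \ref{main}.

\subsection{Example 1}\label{ex1}

If $H(\cdot,0)\leqslant0$, then the zero function is a subsolution of \eqref{E} for all $\lambda$
and $a$, so (S$'$) is automatic. Consider, as in \cite[Section 4.1]{NYZ},
\[
\lambda a(x)u+u'\big(u'-U'(x)\big)=0\quad\text{in}\quad\mathbb S^1,
\]
where $U\in C^\infty(\mathbb S^1)$ has finitely many critical points, all of them local extrema.
These points form $\A$, and the projected Mather measures are the probability measures on $\A$.
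Let $\A_1$ be any nonempty proper subset of $\A$, and let $a>0$ on $\A_1$ and $a<0$ on $\A_2$.
By Theorem \ref{main}, $u_\lambda\to\min_{y\in\A_1}h^\infty(y,\cdot)$.

Suppose that $\A_1$ contains a local maximum $X$ of $U$ but not the preceding local minimum $x_0$.
Then no strict subsolution $v$ exists, so (S) fails. Indeed, $c(\lambda av)<0$ and \eqref{dual}
would give $v(x_0)>0>v(X)$. Let $\xi$ be the last zero of $v$ in $(x_0,X)$. Near $\xi$ we have
$v'(v'-U')<0$ a.e.\ and $U'>0$, hence $v'>0$ a.e. This contradicts $v<0$ on $(\xi,X]$.

\subsection{Example 2}

For $A>0$, the papers \cite{NYZ0,NYZ} also consider the shifted equation
\begin{equation}\label{EA}
\lambda\big(a(x)u-A\big)+H(x,Du)=0\quad\text{in}\quad M.
\end{equation}
Section \ref{proof} applies to it once the products $au$, $aw$, $a\chi$, and so on, are replaced by
$au-A$, $aw-A$, $a\chi-A$. The bound in Lemma \ref{exist} becomes
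$\|u\|_\infty\leqslant K(1+\Lip(u))$, which only changes the constants. The constraint in
$\mathcal S$ becomes $\int aw\,d\mu\leqslant A$, and $A$ is added to the numerator in \eqref{rep}.

Put $B:=\max h^\infty$. \emph{If $A>\|a\|_\infty B$, then the conclusion of Theorem \ref{main}
holds for \eqref{EA} under \emph{(H1)}, \emph{(H2)} and \emph{(A)} alone.}

To see this, note that by \eqref{dom} critical subsolutions have oscillation at most $B$, and
$h^\infty\geqslant-B$. A critical subsolution vanishing at some point is therefore a subsolution of
\eqref{EA} for every $\lambda>0$, which gives (S$'$). Hypothesis ($\diamond$) was used only in
Lemma \ref{lower}, which we replace as follows. Fix $z\in M$ and take $m$ and $w_z$ from Lemma
\ref{formula}. Then $m\geqslant A/\|a\|_\infty-B>0$. For $0<r<m$, let $\chi:=w_z-r$, so that
$\chi(z)>0$. For $\tilde\mu\in\MM_1$ and $\tilde\nu\in\MM_2$,
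\[
\int a\chi\,d\mu\leqslant A-r\int a\,d\mu<A,\qquad
\int a\chi\,d\nu\leqslant\chi(z)\int a\,d\nu+\|a\|_\infty B<A.
\]
Lemma \ref{split}(i) and Proposition \ref{comp} give $\chi\leqslant u_*$. Letting $r\to0^+$, we
get $u_*(z)\geqslant m=u_0(z)$, as required.

\begin{thebibliography}{99}

\bibitem{Barles} G. Barles, \emph{Solutions de viscosit\'e des \'equations de Hamilton--Jacobi},
Springer, 1994.

\bibitem{BC} P. Bernard and G. Contreras, \emph{A generic property of families of Lagrangian
systems}, Ann. of Math. 167 (2008), 1099--1108.

\bibitem{CFZZ} Q. Chen, A. Fathi, M. Zavidovique and J. Zhang, \emph{Convergence of the solutions
of the nonlinear discounted Hamilton--Jacobi equation: the central role of Mather measures},
J. Math. Pures Appl. 181 (2024), 22--57.

\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga and M. Zavidovique, \emph{Convergence of the
solutions of the discounted Hamilton--Jacobi equation}, Invent. Math. 206 (2016), 29--55; see also
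the appendices of arXiv:1408.6712.

\bibitem{DNYZ} A. Davini, P. Ni, J. Yan and M. Zavidovique, \emph{Convergence/divergence phenomena
in the vanishing discount limit of Hamilton--Jacobi equations}, arXiv:2411.13780.

\bibitem{Fathi} A. Fathi, \emph{Weak KAM from a PDE point of view: viscosity solutions of the
Hamilton--Jacobi equation and Aubry set}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012), 1193--1236.

\bibitem{FFR} A. Fathi, A. Figalli and L. Rifford, \emph{On the Hausdorff dimension of the Mather
quotient}, Comm. Pure Appl. Math. 62 (2009), 445--500.

\bibitem{FI} A. Fathi and R. Iturriaga, unpublished manuscript, as described in \cite{NYZ,NZ}.

\bibitem{G} D. A. Gomes, \emph{Generalized Mather problem and selection principles for viscosity
solutions and Mather measures}, Adv. Calc. Var. 1 (2008), 291--307.

\bibitem{Ishii} H. Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. 55
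(1987), 369--384.

\bibitem{IM} R. Iturriaga and H. S\'anchez-Morgado, \emph{Limit of the infinite horizon discounted
Hamilton--Jacobi equation}, Discrete Contin. Dyn. Syst. Ser. B 15 (2011), 623--635.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, \emph{Homogenization of
Hamilton--Jacobi equations}, unpublished manuscript, 1987.

\bibitem{Mane} R. Ma\~n\'e, \emph{Generic properties and problems of minimizing measures of
Lagrangian systems}, Nonlinearity 9 (1996), 273--310.

\bibitem{NYZ0} P. Ni, J. Yan and M. Zavidovique, \emph{Static class-guided selection of elementary
solutions in non-monotone vanishing discount problems}, arXiv:2602.09697.

\bibitem{NYZ} P. Ni, J. Yan and M. Zavidovique, \emph{Selection of critical solutions in
non-monotone vanishing discount problems}, arXiv:2609.24032.

\bibitem{NZ} P. Ni and M. Zavidovique, \emph{Nonlinear selection in vanishing discount problems for
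Hamilton--Jacobi equations}, arXiv:2611.15399.

\bibitem{Z} M. Zavidovique, \emph{Convergence of solutions for some degenerate discounted
Hamilton--Jacobi equations}, Anal. PDE 15 (2022), 1287--1311.

\end{thebibliography}

\end{document}
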